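# Cohomological dimension under Serre's conditions, via Hodge symmetry and tensor powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the cohomological dimension of an ideal $I$ in an equicharacteristic regular local ring $S$ when $S/I$ satisfies Serre's condition $(S_r)$. This problem goes back to Huneke and Lyubeznik, and the case $r=2$ answers a question of Dao and Takagi. We also determine exactly for which dimensions, big heights and depths the Peskine–Szpiro vanishing theorem holds in characteristic zero. In particular, Varbaro's conjecture holds without finiteness hypotheses. The proofs amplify Burke's argument with weights and Hodge symmetry by taking tensor powers.

## 1. Introduction

Unless stated otherwise, $S$ is an $n$-dimensional regular local ring containing a field, and $I$ is a nonzero proper ideal. Put
$$\operatorname{cd}I=\max\{q: H^q_I(S)\ne0\}.$$
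The *big height* of $I$ is the largest height of a minimal prime of $I$.

### Previous results

**Serre's conditions.** For big height $c$, Faltings [Fa] proved $\operatorname{cd}I\le n-\lfloor (n-1)/c\rfloor$. For normal $S/I$, Huneke and Lyubeznik [HL] proved
$$\operatorname{cd}I\le n-\Big\lfloor\frac{n-1}{c+1}\Big\rfloor-\Big\lfloor\frac{n}{c+1}\Big\rfloor. \tag{1}$$
They raised the problem of finding better bounds under the conditions $(S_r)$; see [Hu, Question 2.5] and the introduction of [DHS].

The best general bounds known are those of Dao and Takagi [DT, Theorem 3.8]:

- $\operatorname{cd}I\le n-1-\lfloor (n-2)/c\rfloor$ under $(S_2)$;
- $\operatorname{cd}I\le n-2-\lfloor (n-3)/c\rfloor$ under $(S_3)$, for $S$ essentially of finite type over a field.

These improve Faltings' bound by at most two. Dao and Takagi asked whether $(S_2)$ alone implies (1) for excellent $S$ [DT, Question 3.10]. Dao and Vu [DV] proved this, in a slightly stronger form, for squarefree monomial ideals.

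**Depth.** In characteristic $p$, Peskine and Szpiro [PS] proved $\operatorname{cd}I\le\operatorname{pd}S/I$. Equivalently,
$$\operatorname{depth}S/I\ge k\ \Longrightarrow\ \operatorname{cd}I\le n-k. \tag{2}$$
In characteristic zero, (2) holds for $k\le2$ [Ha2, Og] and can fail for $k=4$. Varbaro conjectured it for $k=3$ and proved the graded case [Va]. Dao and Takagi proved it for $S$ essentially of finite type over a field. For complex varieties, Burke [Bu] recovered the case $k\le 3$ and gave criteria for larger $k$ in terms of Du Bois complexes.

### New results

Define
$$\Phi_r(n,c)=n-\sum_{i=0}^{r-1}\Big\lfloor\frac{n-1+i}{c+r-1}\Big\rfloor .$$
Thus $\Phi_1$ is Faltings' bound and $\Phi_2$ is the right side of (1).

**Theorem A.** *Let $I$ have height $c$, and suppose $S/I$ satisfies $(S_r)$ with $r\ge2$. Then*
$$\operatorname{cd}I\le\Phi_r(n,c)$$
*in each of the following cases:*

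1. *$r\le3$;*
2. *$S$ has positive characteristic;*
3. *$I\subseteq(\sqrt I)^t$ and $r\le 2t+1$.*

The case $r=2$ answers the question of Dao and Takagi affirmatively. Under $(S_3)$, the lower bound for $n-\operatorname{cd}I$ rises from about $n/c$ to about $3n/(c+2)$. Over every field, the value $\Phi_r(n,c)$ is attained by an ideal with $(S_r)$ quotient whenever $r\mid c-1$ and $c+r-1\mid n$. In characteristic zero the bound can fail for $r=4$. Both claims are proved in §6.

**Theorem B.** *Suppose $\mathbb Q\subseteq S$ and $I$ has big height $c$. If $\operatorname{cd}I>\operatorname{pd}S/I$, then $c\ge2$, $n\ge c+4$, and*
$$\operatorname{cd}I\le n-2-\Big\lfloor\frac{n-3}{c}\Big\rfloor .$$
*For every $c\ge2$ and $n\ge c+4$, equality holds for some $S$ and $I$ with $\operatorname{cd}I>\operatorname{pd}S/I$.*

**Corollary.**

1. *Varbaro's conjecture holds: (2) is true for $k=3$ in every regular local ring containing a field.*
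2. *Fix $c\ge2$ and $3\le k\le n-c$. Then (2) holds for all ideals of big height $c$ in all $n$-dimensional regular local $\mathbb Q$-algebras if and only if $n\ge(k-2)c+3$.*
3. *(2) is true for $k=4$ in every unramified regular local ring of mixed characteristic.*

Ma [Ma] proved part 3 for rings essentially of finite type over a DVR. Our extension uses his main theorem.

The characteristic zero statements come from one inequality.

**Theorem C.** *Suppose $\mathbb Q\subseteq S$, $I$ has big height $c\ge2$, and $e=\operatorname{pd}S/I$. Let $t,\ell\ge1$, with $I\subseteq(\sqrt I)^t$. If $H^q_I(S)\neq0$ and $q\ge\ell(e-1)+2$, then*
$$n\ \ge\ q+\Big\lfloor\frac{q-2}{c-1}\Big\rfloor+2t\ell .$$

Theorem B and case 1 of Theorem A need only $t=\ell=1$, and that case rests on published results. For $t\ell>1$ we also use a recent theorem of Chen, Dirks and Olano [CDO].

### Method

The key idea of [Bu], which builds on Park and Popa [PP], is the following. A depth hypothesis kills one end of a Hodge filtration. The defect object $\operatorname{Cone}(\mathbb Q_X\to IC_X[-\dim X])[-1]$ satisfies a weight bound one better than $\mathbb Q_X$ does. Hodge symmetry turns these two facts into vanishing.

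We use all tensor powers of the defect object. This improves the gain in weight on $H^q_I$ from $1$ to $\lfloor (q-2)/(c-1)\rfloor$ (Proposition 3.1). The same device, applied to truncations of $R\Gamma_I(S)$, gives a superadditivity theorem in every characteristic (Theorem 2.3). Its form was suggested by the subadditivity of syzygies of monomial ideals [ABHMW].

## 2. Superadditivity

All rings are Noetherian. In this section $\otimes$ is the derived tensor product. For an ideal $I$ of a ring $R$ and an integer $a\ge0$, put
$$g_I(a)=\inf\{\operatorname{ht}\mathfrak p-q:\ q>a,\ H^q_I(R)_{\mathfrak p}\ne0\}\in\mathbb Z_{\ge0}\cup\{\infty\}.$$

Let $K=R\Gamma_I(R)$, $L_a=\tau_{\le a}K$ and $T_a=\tau_{>a}K$. If a complex $N$ has $I$-power torsion cohomology, then $K\otimes N\cong N$.

We use two standard facts about a regular local ring $R$ containing a field.

- The injective dimension of $H^q_I(R)$ is at most the dimension of its support ([HS] in characteristic $p$, [Ly2] in characteristic zero).
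- If $H^{\dim R}_I(R)\ne0$, then $\sqrt I$ is the maximal ideal (Hartshorne–Lichtenbaum [Ha2]).

By the second fact, in any regular ring containing a field,
$$g_I(c)\ge1\quad\text{if $I$ has big height at most } c. \tag{3}$$

The *fibres* of a complex $M$ are the complexes $M\otimes k(\mathfrak p)$, for $\mathfrak p\in\operatorname{Spec}R$.

**Lemma 2.1.** *Let $R$ be any ring. If all fibres of $M\in D(R)$ have cohomology only in degrees $\le-g$, then $H^q(M)_{\mathfrak p}=0$ for $q>\operatorname{ht}\mathfrak p-g$.*

*Proof.* Localize at $\mathfrak p$. We show by induction on $s$ that $H^q(M\otimes N)=0$ for $q>s-g$ and every module $N$ whose support has dimension at most $s$. Taking $N=R$ then proves the lemma.

For $s=-1$ we have $N=0$. For $s\ge0$, direct limits and prime filtrations reduce us to $N=R/\mathfrak q$. In the exact sequence
$$0\to R/\mathfrak q\to k(\mathfrak q)\to N'\to0,$$
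the support of $N'$ has dimension at most $s-1$. So $H^{q-1}(M\otimes N')=0$ by induction, and $H^q(M\otimes k(\mathfrak q))=0$ by hypothesis. ∎

**Lemma 2.2.** *Let $R$ be regular and contain a field. Then all fibres of $T_a$ have cohomology only in degrees $\le-g_I(a)$.*

*Proof.* Put $g=g_I(a)$. If $g=\infty$ then $T_a=0$, so assume $g$ is finite. Localize at a prime of height $h$ with residue field $k$.

For $q>a$, the support of $H=H^q_I(R)$ has dimension at most $h-q-g$. The same bound therefore holds for its injective dimension. By self-duality of the Koszul complex,
$$\operatorname{Tor}_i(k,H)\cong\operatorname{Ext}^{h-i}(k,H)=0\qquad\text{for } i<q+g.$$
So $H[-q]\otimes k$ has cohomology only in degrees $\le-g$. The complex $T_a$ is a finite iterated extension of the complexes $H^q_I(R)[-q]$ with $q>a$. ∎

**Theorem 2.3.** *Let $R$ be regular and contain a field. For all $a,b\ge1$,*
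$$g_I(a+b-1)\ \ge\ g_I(a)+g_I(b).$$

*Proof.* Since $g_I$ is nondecreasing, we may assume the right side is finite. We have $K\otimes L_b\cong L_b$ and $T_a\otimes K\cong T_a$. So the truncation triangles give distinguished triangles
$$L_a\otimes L_b\to L_b\to T_a\otimes L_b\xrightarrow{+1},$$
$$T_a\otimes L_b\to T_a\to T_a\otimes T_b\xrightarrow{+1}.$$
By the first, $T_a\otimes L_b$ has cohomology only in degrees at most $\max(b,a+b-1)=a+b-1$. By the second,
$$H^q_I(R)=H^q(T_a)\cong H^q(T_a\otimes T_b)\qquad\text{for }q\ge a+b.$$
By Lemma 2.2, the fibres of $T_a\otimes T_b$ have cohomology only in degrees $\le-g_I(a)-g_I(b)$. Now apply Lemma 2.1. ∎

**Proposition 2.4.** *Let $R$ be regular and contain a field, and let $R\to R'$ be any ring homomorphism. Then $g_{IR'}(a)\ge g_I(a)$.*

*Proof.* We have $R\Gamma_{IR'}(R')=K\otimes R'$, and $L_a\otimes R'$ has cohomology only in degrees $\le a$. So $H^q_{IR'}(R')\cong H^q(T_a\otimes R')$ for $q>a$. The fibres of $T_a\otimes R'$ are scalar extensions of those of $T_a$. Apply Lemmas 2.2 and 2.1. ∎

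**Lemma 2.5.** *Let $c,q\ge2$ and $r\ge1$. If $q+r\lfloor (q-2)/(c-1)\rfloor\le n$, then $q\le\Phi_r(n,c)$.*

*Proof.* Put $N=c+r-1$. Since $r\le N$,
$$\Phi_r(n+1,c)-\Phi_r(n,c)=1-\Big\lfloor\frac{n-1+r}{N}\Big\rfloor+\Big\lfloor\frac{n-1}{N}\Big\rfloor\ge0.$$
Write $q=m(c-1)+2+s$ with $0\le s\le c-2$. Put $n_0=q+rm=mN+2+s$, so that $n_0\le n$. For $0\le i<r$ we have $\lfloor (n_0-1+i)/N\rfloor=m$. Hence $q=\Phi_r(n_0,c)\le\Phi_r(n,c)$. ∎

**Corollary 2.6.** *If $I\subset S$ has big height $c\ge2$ and $g_I(c)\ge r\ge1$, then $\operatorname{cd}I\le\Phi_r(n,c)$.*

*Proof.* By Theorem 2.3 and induction, $g_I(m(c-1)+1)\ge mr$ for all $m\ge0$. Take $q=\operatorname{cd}I\ge c$ and $m=\lfloor (q-2)/(c-1)\rfloor$. Then $q>m(c-1)+1$, so $n-q\ge mr$. Apply Lemma 2.5. ∎

With (3), the case $r=1$ recovers Faltings' bound.

## 3. Weights and Hodge symmetry

Let $Y$ be a smooth connected complex variety of dimension $d$, and let $i:X\hookrightarrow Y$ be a proper closed subset. We use Saito's mixed Hodge modules [Sa]. Write $\mathcal H^j$ for cohomology in $D^b\mathrm{MHM}(Y)$; it lifts perverse cohomology. A complex $N$ has weights $\le w$ if each $\mathcal H^jN$ has weights $\le w+j$.

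As in [MP], we use left $\mathcal D$-modules, with the Hodge filtration of $\mathcal O_Y$ jumping at $0$. The $q$-th local cohomology sheaf of $\mathcal O_Y$ along $X$ underlies
$$M^q=\mathcal H^q\big(i_*i^!\mathbb Q^H_Y[d]\big).$$

Let $N\otimes N'=\Delta^*(N\boxtimes N')$, where $\Delta$ is the diagonal of $Y$. We need three standard properties.

**(a)** If $N$ and $N'$ have weights $\le w$ and $\le w'$, then $N\otimes N'$ has weights $\le w+w'$. Indeed, $\boxtimes$ adds weights and $\Delta^*$ preserves upper bounds on weights [Sa, §4.5].

**(b)** If $N$ and $N'$ lie in perverse degrees $\ge u$ and $\ge u'$, then $N\otimes N'$ lies in perverse degrees $\ge u+u'-d$. Indeed, $\boxtimes$ is t-exact, and $\Delta$ is locally cut out by $d$ equations [BBD, 4.1.10].

**(c)** If the ordinary cohomology sheaves of the constructible complex underlying $N$ lie in degrees $\ge u$, then $N$ lies in perverse degrees $\ge u$.

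**Proposition 3.1.** *Suppose every irreducible component of $X$ has codimension at most $c$, where $c\ge2$. For $q\ge2$, the module $M^q$ has weights*
$$\ge\ d+q+\Big\lfloor\frac{q-2}{c-1}\Big\rfloor .$$

*Proof.* Put $Q=i_*i^*\mathbb Q^H_Y$ and $m=\lfloor (q-2)/(c-1)\rfloor$. By duality, $M^q\cong\mathbb D(\mathcal H^{d-q}Q)(-d)$. So it suffices to show that $\mathcal H^{d-q}Q$ has weights $\le d-q-m$.

Let $X_\nu$ be the irreducible components of $X$, and put
$$G=\bigoplus_\nu IC^H_{X_\nu}[-\dim X_\nu].$$
This complex is pure of weight $0$ and lies in perverse degrees $\ge d-c$. Complete the natural map $Q\to G$ to a triangle
$$T\to Q\to G\xrightarrow{+1}.$$

The ordinary cohomology sheaves of $G$ lie in degrees $\ge0$. The image of the section $1$ of $Q$ is nonzero on a dense subset of $X$, so its germ is nonzero at every point of $X$. Thus $Q\to G$ is injective on stalks in degree $0$, and the ordinary cohomology sheaves of $T$ lie in degrees $\ge1$. Those of $T^{\otimes(d+1)}$ then lie in degrees $\ge d+1$. By (c),
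$$\mathcal H^{d-q}\big(T^{\otimes(d+1)}\big)=0. \tag{4}$$

For $N$ supported on $X$ we have $Q\otimes N\cong N$. With $T^{\otimes0}=Q$, we therefore have triangles
$$T^{\otimes(j+1)}\to T^{\otimes j}\to G\otimes T^{\otimes j}\xrightarrow{+1}\qquad(j\ge0).$$
Since $T$ is an extension of $Q$ by $G[-1]$, the complex $G\otimes T^{\otimes j}$ is an iterated extension of copies of
$$G_a=G^{\otimes(a+1)}[-a],\qquad 0\le a\le j.$$
So $Q$ is a finite iterated extension of $T^{\otimes(d+1)}$ and copies of the $G_a$. By (4), $\mathcal H^{d-q}Q$ has a finite filtration whose quotients are subquotients of the modules $\mathcal H^{d-q}G_a$.

By (a), $\mathcal H^{d-q}G_a$ has weights $\le d-q-a$. By (b), $G_a$ lies in perverse degrees at least
$$(a+1)(d-c)-ad+a=d-(a+1)(c-1)-1.$$
So $\mathcal H^{d-q}G_a\ne0$ forces $q-2<(a+1)(c-1)$, that is, $a\ge m$. ∎

The next lemma is the Hodge symmetry step. It is a version of [PP, Proposition 5.2], which is the input used in [Bu].

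**Lemma 3.2.** *Let $M$ be a mixed Hodge module on $Y$ with weights $\ge w$ and $F_{s-1}M=0$. If its support has an irreducible component $Z$ of codimension $h$, then $w\le d+h-2s$.*

*Proof.* Choose a simple subquotient $N$ of $M$ with support $Z$. It is pure of some weight $w'\ge w$. Morphisms are strict for $F$, so $F_{s-1}N=0$.

After shrinking $Y$, the variety $Z$ is smooth and $N$ is the direct image of a variation of Hodge structure $V$ on $Z$ of weight $w'-(d-h)$. In local coordinates, with normal derivations $\partial_1,\dots,\partial_h$,
$$F_pN=\bigoplus_{\alpha\in\mathbb N^h}F^{\,h-p+|\alpha|}V\otimes\partial^\alpha .$$
Hence $F^{h-s+1}V=0$. Every Hodge type $(a,b)$ of $V$ thus has $a\le h-s$. By Hodge symmetry, also $b\le h-s$. Therefore $w'-(d-h)\le2(h-s)$. ∎

Now let $Y=\operatorname{Spec}A$ be affine, and let $\mathfrak a$ be the radical ideal of $X$. We use the inclusion
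$$F_pH^q_{\mathfrak a}(A)\ \subseteq\ \operatorname{Im}\big(\operatorname{Ext}^q_A(A/\mathfrak a^{p+1},A)\to H^q_{\mathfrak a}(A)\big). \tag{5}$$
For $p=0$ it is due to Mustață and Popa [MP, Theorem A and the discussion before Theorem C]. For all $p\ge0$ it is [CDO, Theorem A].

**Proposition 3.3.** *Let $J\subseteq\mathfrak a^t$ have radical $\mathfrak a$ and big height at most $c$, where $c\ge2$. Suppose $\operatorname{pd}A/J\le e$ and $q\ge\ell(e-1)+2$, with $t,\ell\ge1$. Then every prime in the support of $H^q_J(A)$ has height at least*
$$q+\Big\lfloor\frac{q-2}{c-1}\Big\rfloor+2t\ell.$$

*Proof.* Let $P$ be the cone of the multiplication map from the $\ell$-th derived tensor power of $J$ to $A$. It is represented by a complex of projective modules in degrees $[-\ell(e-1)-1,0]$. Hence $\operatorname{Hom}(P,A[q])=0$. Also $P$ has $J$-power torsion cohomology. Since $J^\ell\subseteq\mathfrak a^{t\ell}$, the map $A\to A/\mathfrak a^{t\ell}$ factors through $P$.

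Let $K=R\Gamma_J(A)$. For every complex $N$ with $J$-power torsion cohomology, $\operatorname{Hom}(N,K[q])\cong\operatorname{Hom}(N,A[q])$. So the natural map
$$\operatorname{Ext}^q_A(A/\mathfrak a^{t\ell},A)=\operatorname{Hom}(A/\mathfrak a^{t\ell},K[q])\longrightarrow\operatorname{Hom}(A,K[q])=H^q_J(A)$$
factors through $\operatorname{Hom}(P,K[q])=0$. By (5), $F_{t\ell-1}M^q=0$.

For a component of the support of codimension $h$, Proposition 3.1 and Lemma 3.2 now give
$$d+q+\Big\lfloor\frac{q-2}{c-1}\Big\rfloor\le d+h-2t\ell. \qquad ∎$$

## 4. Proof of Theorem C

**Lemma 4.1.** *Let $S,I,c,e,t$ be as in Theorem C. There are a smooth $\mathbb Q$-algebra $A$, a homomorphism $A\to S$, and an ideal $J\subset A$ of big height at most $c$, such that*
$$JS=I,\qquad \operatorname{pd}A/J\le e,\qquad J\subseteq(\sqrt J)^t.$$

*Proof.* We first recall two facts.

*Heights.* If $B\to S$ is a local homomorphism from a regular local $\mathbb Q$-algebra, then
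$$\operatorname{ht}\mathfrak cS\le\operatorname{ht}\mathfrak c\quad\text{for every ideal }\mathfrak c\subseteq B, \tag{6}$$
where the unit ideal has height $\infty$. This is Serre's inequality, and it also follows from §2. Indeed, we may assume $\mathfrak c$ is prime of height $b$. Then $g_{\mathfrak cS}(b)\ge1$ by (3) and Proposition 2.4. A minimal prime of $\mathfrak cS$ of height $h$ lies in the support of $H^h_{\mathfrak cS}(S)$, so $h\le b$.

*Acyclicity.* Let $P_\bullet$ be a finite complex of finite free modules over a regular domain. Let $\mathfrak d_j$ be the ideal of minors of size $\sum_{i\ge j}(-1)^{i-j}\operatorname{rank}P_i$ of its $j$-th differential. These ideals commute with base change. By the Buchsbaum–Eisenbud criterion [BH, §1.4], $P_\bullet$ resolves $H_0(P_\bullet)$ if and only if
$$\operatorname{ht}\mathfrak d_j\ge j\quad\text{for all }j\ge1. \tag{7}$$
In that case $V(\mathfrak d_j)$ is the locus where $H_0(P_\bullet)$ has projective dimension at least $j$. By the Auslander–Buchsbaum formula, $H_0(P_\bullet)$ then has no associated prime of height greater than $c$ if and only if
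$$\operatorname{ht}\mathfrak d_j\ge j+1\quad\text{for all }j>c. \tag{8}$$

Now take the minimal free resolutions of $S/I$ and $S/\sqrt I$. Both satisfy (7), and the second satisfies (8). Choose $N$ with $(\sqrt I)^N\subseteq I$.

By Popescu's theorem [Po], $S$ is a filtered colimit of smooth $\mathbb Q$-algebras. For one such algebra $A$, both resolutions descend to complexes of free $A$-modules of the same ranks. Write their zeroth homology modules as $A/J$ and $A/\mathfrak b$. We can arrange that
$$\mathfrak b^N\subseteq J\subseteq\mathfrak b^t,$$
since these inclusions are expressed by finitely many equations.

Let $\mathfrak n\subset A$ be the contraction of the maximal ideal of $S$. By (6), over $A_{\mathfrak n}$ both complexes satisfy (7), and the second satisfies (8). After inverting an element outside $\mathfrak n$, the ring $A$ is a domain and the same holds over $A$. Thus $\operatorname{pd}A/J\le e$, and $\mathfrak b$ has big height at most $c$. Finally, $\sqrt J=\sqrt{\mathfrak b}$. ∎

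*Proof of Theorem C.* Take $A$ and $J$ from Lemma 4.1, and put $\mu=\lfloor (q-2)/(c-1)\rfloor+2t\ell$.

Let $q'\ge q$, and let $\mathfrak p$ lie in the support of $H^{q'}_J(A)$. Choose a prime $\mathfrak P$ of $A_{\mathbb C}=A\otimes_{\mathbb Q}\mathbb C$ minimal over $\mathfrak pA_{\mathbb C}$. By faithful flatness, $\mathfrak P$ has the same height as $\mathfrak p$ and lies in the support of $H^{q'}_J(A_{\mathbb C})$. The bounds on big height and projective dimension, and the inclusion $J\subseteq(\sqrt J)^t$, persist in $A_{\mathbb C}$.

Apply Proposition 3.3 on the connected component containing $\mathfrak P$. It gives $\operatorname{ht}\mathfrak p\ge q'+\mu$. Hence $g_J(q-1)\ge\mu$. By Proposition 2.4, $g_I(q-1)\ge\mu$. Since $H^q_I(S)\ne0$, we get $n-q\ge\mu$. ∎

## 5. The main bounds

*Proof of Theorem A.* A catenary local ring satisfying $(S_2)$ is equidimensional [Ha1]. So all minimal primes of $I$ have height $c$. If $c=1$, then $\sqrt I$ is principal and $\operatorname{cd}I=1=\Phi_r(n,1)$.

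Let $c\ge2$. By Corollary 2.6 it suffices to prove $g_I(c)\ge r$. Suppose instead that $H^q_I(S)_{\mathfrak p}\ne0$, with $q>c$ and $h=\operatorname{ht}\mathfrak p<q+r$. Condition $(S_r)$ gives $\operatorname{depth}(S/I)_{\mathfrak p}\ge\min(r,h-c)$. Therefore
$$\operatorname{pd}(S/I)_{\mathfrak p}\le\max(h-r,c)<q.$$

In positive characteristic this contradicts the Peskine–Szpiro theorem. In characteristic zero, case 1 is case 3 with $t=1$. Theorem C for $S_{\mathfrak p}$, with $\ell=1$, gives $h\ge q+1+2t\ge q+r$. This is again a contradiction. ∎

For $r=2$, the known case $k\le2$ of (2) can replace Theorem C in this proof.

*Proof of the bound in Theorem B.* If $c=1$, then $\operatorname{cd}I=1\le\operatorname{pd}S/I$. So $c\ge2$. Put $q=\operatorname{cd}I$, so that $q>\operatorname{pd}S/I\ge c$. Theorem C with $t=\ell=1$ gives
$$n-2\ \ge\ q+\Big\lfloor\frac{q-2}{c-1}\Big\rfloor\ \ge\ c+2.$$
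By Lemma 2.5, $q\le\Phi_1(n-2,c)=n-2-\lfloor (n-3)/c\rfloor$. Sharpness is proved in §6. ∎

*Proof of the Corollary.* Write $\Psi(n)=n-2-\lfloor (n-3)/c\rfloor$.

(1) In characteristic zero, Theorem B gives $\operatorname{cd}I\le\max(\operatorname{pd}S/I,\,n-3)$. In positive characteristic use [PS].

(2) The condition $n\ge(k-2)c+3$ is equivalent to $\Psi(n)\le n-k$. So it is sufficient by Theorem B.

If it fails, then $\Psi(c+3)=c<n-k+1\le\Psi(n)$. As $\Psi$ increases in steps of $0$ or $1$, there is $n'$ with $c+4\le n'\le n$ and $\Psi(n')=n-k+1$. Take the extremal example for Theorem B in $n'$ variables, and adjoin $n-n'$ variables to the ring. Then $\operatorname{cd}I=n-k+1$ and $\operatorname{pd}S/I\le n-k$, so (2) fails.

(3) Let $S$ be unramified of mixed characteristic $(0,p)$, and suppose $q=\operatorname{cd}I>\operatorname{pd}S/I$. By [Ma, Theorem 3], $H^j_I(S)$ is a $\mathbb Q$-vector space for every $j>\operatorname{pd}S/I$. So $H^q_I(S)_{\mathfrak p}\ne0$ for some prime $\mathfrak p$ not containing $p$. Theorem B for $S_{\mathfrak p}$ gives $q\le\operatorname{ht}\mathfrak p-3\le n-4$. ∎

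### The conditions $(R_j)$, and projective varieties

Suppose $I$ has big height $c\ge2$ and $g_I(c)<\infty$. By (3) and Theorem 2.3, $g_I(2c-1)\ge2g_I(c)>g_I(c)$. Therefore
$$\text{the infimum defining $g_I(c)$ is attained with } c<q\le2c-1. \tag{9}$$

**Proposition 5.1.** *Suppose all minimal primes of $I$ have height $c\ge2$, and $S/I$ satisfies $(R_j)$ with $j\ge c-1$. Then $\operatorname{cd}I\le\Phi_{j+2-c}(n,c)$.*

*Proof.* If $H^q_I(S)_{\mathfrak p}\neq0$ with $q>c$, then $I_{\mathfrak p}$ is not generated by $c$ elements. So $(S/I)_{\mathfrak p}$ is not regular, and $\operatorname{ht}\mathfrak p\ge c+j+1$. By (9), $g_I(c)\ge j+2-c$. Apply Corollary 2.6. ∎

**Proposition 5.2.** *Let $X\subset\mathbb P^N_{\mathbb C}$ be a closed subscheme of pure codimension $c\ge2$ satisfying $(S_3)$, for example a Cohen–Macaulay one. If $N\ge2c+1$, then $H^i(\mathbb P^N,X;\mathbb Q)=0$ for*
$$i<\sigma:=\Big\lfloor\frac{N}{c+2}\Big\rfloor+\Big\lfloor\frac{N+1}{c+2}\Big\rfloor+\Big\lfloor\frac{N+2}{c+2}\Big\rfloor .$$

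*Proof.* Let $S$ be the local ring of $\mathbb A^{N+1}$ at the origin, and let $I$ define the cone over $X$. We claim $g_I(c)\ge3$. If $g_I(c)$ is finite, take a pair $(q,\mathfrak p)$ attaining it as in (9). If $\mathfrak p$ is not maximal, then $(S/I)_{\mathfrak p}$ satisfies $(S_3)$, and the proof of Theorem A gives $\operatorname{ht}\mathfrak p-q\ge3$. If $\mathfrak p$ is maximal, then $\operatorname{ht}\mathfrak p-q\ge N+1-(2c-1)\ge3$.

By Corollary 2.6, $\operatorname{cd}I\le N+1-\sigma$. So coherent sheaves on $U=\mathbb P^N\setminus X$ have no cohomology above degree $N-\sigma$. The algebraic de Rham complex then gives $H^k(U,\mathbb C)=0$ for $k>2N-\sigma$. Conclude by Poincaré duality on $U$. ∎

## 6. Sharpness

We work with homogeneous ideals in polynomial rings. Localizing at the origin changes none of the invariants below. Write $\pi(I)$ for the projective dimension of the quotient by $I$.

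Let $I_1,I_2$ be nonzero proper ideals in disjoint sets of variables. For $f=\operatorname{cd}$ and for $f=\pi$,
$$f(I_1+I_2)=f(I_1)+f(I_2),\qquad f(I_1I_2)=f(I_1)+f(I_2)-1. \tag{10}$$
For $\pi$, tensor the minimal resolutions of the two quotients, or of the two ideals. For $\operatorname{cd}$, apply the Künneth formula to the two local cohomology complexes, or to the product of the two open complements.

### Theorem B

Let $D_b$ be the ideal of $2\times2$ minors of a generic $2\times(b+1)$ matrix over $\mathbb Q$. It is prime of height $b$ in $2b+2$ variables. It has $\pi(D_b)=b$, and $\operatorname{cd}D_b=2b-1$ by [BS].

*The case $c+4\le n\le2c+2$.* Put $b=n-c-2$, so that $2\le b\le c$. Take $I=D_b+(z_1,\dots,z_{c-b})$, an ideal of height $c$ in $n$ variables. By (10),
$$\pi(I)=c<\operatorname{cd}I=n-3=\Psi(n).$$

*The case $n>2c+2$.* Divide $n-2c-2$ new variables into
$$s=\Big\lceil\frac{n-2c-2}{c}\Big\rceil=\Big\lfloor\frac{n-3}{c}\Big\rfloor-1$$
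nonempty blocks of size at most $c$. Let $P_1,\dots,P_s$ be the primes they generate. Then $I=D_cP_1\cdots P_s$ has big height $c$. By (10),
$$\operatorname{cd}I=n-3-s=\Psi(n),\qquad \pi(I)=\operatorname{cd}I-(c-1)<\operatorname{cd}I.$$
This completes the proof of Theorem B.

The quotient by $D_c$ is Cohen–Macaulay, and for $c\ge2$ we have $\operatorname{cd}D_c=2c-1>\Phi_4(2c+2,c)$. So the restriction in characteristic zero in Theorem A cannot be dropped.

### Theorem A

The following construction extends [DT, Example 3.11], which treats $r=2$. The field is arbitrary.

The case $c=1$ is trivial, so let $c=r(b-1)+1$ with $b\ge2$. Let $n=m(c+r-1)=mrb$ with $m\ge1$. Divide the variables into $mr$ blocks of size $b$, generating primes $P_1,\dots,P_{mr}$, and put $I_0=P_1\cdots P_{mr}$. Let $I$ be the intersection of all primes that are generated by $c$ variables and contain $I_0$.

The Stanley–Reisner complex of $I$ is the $(n-c-1)$-skeleton of that of $I_0$. The depth of a Stanley–Reisner ring is one more than the largest dimension of a Cohen–Macaulay skeleton [BH, Exercise 5.1.23]. Hence
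$$\pi(I)=\max(c,\pi(I_0)).$$

It suffices to check $(S_r)$ at monomial primes $\mathfrak p\supseteq I$. Suppose $\mathfrak p$ is generated by $h$ variables and contains exactly $u$ whole blocks. Localizing gives the same construction with $u$ blocks among $h$ variables. By (10), the localized quotient has projective dimension $\max(c,u(b-1)+1)$.

If $u\le r$, it is Cohen–Macaulay. If $u>r$, its depth is $h-u(b-1)-1\ge u-1\ge r$. So the quotient by $I$ satisfies $(S_r)$.

For squarefree monomial ideals, $\operatorname{cd}=\pi$ [Ly1]. Thus
$$\operatorname{cd}I=mr(b-1)+1=n-mr+1=\Phi_r(n,c).$$

We do not determine the optimal bound under $(S_r)$ when $r\nmid c-1$, or for $r\ge4$ in characteristic zero.
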